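# Exponential dephasing in the kinetic Kuramoto model by an explicit majorant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto, Caglioti and Montemagno proved that, for analytic data and small coupling, the order parameter of the kinetic Kuramoto model decays exponentially and the solution approaches a free flow. We give a short proof of their full theorem. We write down one function, check by an elementary integral that it is a supersolution of the equation in Fourier variables, and apply a comparison principle. The proof also gives an explicit coupling threshold, bounds that are uniform in time, and decay at the full rate of the free flow.

## 1. The theorem and its background

The kinetic Kuramoto equation with coupling $\mu>0$, for a probability density $f(t,\vartheta,\omega)$ on $\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, is

$$
\partial_t f+\partial_\vartheta\big[(\omega-\mu R(t)\sin(\vartheta-\varphi(t)))f\big]=0,
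\qquad
R(t)e^{i\varphi(t)}=\int e^{i\vartheta}f\,d\vartheta\,d\omega .
\tag{1}
$$

We use only the standard well-posedness of (1), which holds for all $\mu$ and needs no regularity (see [11] and [6, Section 2]). For every probability density $f_0$ there is a unique global, weakly continuous solution with values in the probability measures. It is the image of $f_0$ under the flow $(\vartheta,\omega)\mapsto(\Theta_t,\omega)$, where

$$
\dot\Theta_t=\omega-\mu R(t)\sin(\Theta_t-\varphi(t)),\qquad \Theta_0=\vartheta .
\tag{2}
$$

Put $h(t,\vartheta,\omega)=f(t,\vartheta+\omega t,\omega)$. For $\xi=(k,\eta)\in\mathbb Z\times\mathbb R$, write $\langle\xi\rangle=(1+k^2+\eta^2)^{1/2}$, and let $\langle t\rangle=(1+t^2)^{1/2}$. For $\lambda,p\ge0$ set

$$
\hat u(\xi)=\int u\,e^{-ik\vartheta-i\eta\omega}\,d\vartheta\,d\omega,
\qquad
\|u\|_{\lambda,p}=\sup_\xi e^{\lambda\langle\xi\rangle}\langle\xi\rangle^p|\hat u(\xi)| .
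$$

The Fourier transform in [1] has an extra factor $1/2\pi$, which affects only constants.

Fix $\lambda_0>0$, $\gamma\ge3$ and $0<a<2\lambda_0/\pi$, and let $\beta(t,\lambda)=\lambda_0-\lambda-a\arctan t$. The norms of [1] are

$$
|||h|||_a=\sup\beta^{1/2}\|h(t)\|_{\lambda,1}+\sup\beta^{1/2}\frac{\|h(t)\|_{\lambda,\gamma}}{\langle t\rangle},
\qquad
|||R|||_a=\sup e^{\lambda t}\langle t\rangle^\gamma R(t),
$$

where the suprema are over $t,\lambda\ge0$ with $\beta(t,\lambda)>0$.

**Theorem A** (Benedetto, Caglioti and Montemagno [1]). *If $\|f_0\|_{\lambda_0,\gamma}<\infty$ and $\mu$ is sufficiently small, then $|||h|||_a$ and $|||R|||_a$ are finite. Moreover $R(t)\to0$ exponentially fast, and $h(t)$ converges uniformly and exponentially fast to a function $h_\infty$ with $\|h_\infty\|_{\bar\lambda,\gamma}<\infty$ for some $\bar\lambda>0$.*

### Previous work

To my knowledge, the proof in [1] is the only proof of Theorem A in the literature. It treats the order parameter and $h$ as separate unknowns. It proves coupled estimates for them at two levels of regularity, following Faou and Rousset [8], in singularly weighted Cauchy–Kovalevskaya norms, following Caflisch [4]. It concludes with an iteration scheme and a compactness argument. The method was later applied to the Vlasov–HMF equation in [2].

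The closest other results are the following; see also the survey [7].

* Fernandez, Gérard-Varet and Giacomin [9, Proposition 3.2] treat large data of finite regularity $n\ge4$ at small coupling. They obtain $R(t)=O(t^{-n})$ from a Volterra equation and a bootstrap in Sobolev norms.
* Dietert [6, Theorem 1] proves $\int_0^\infty R^2\,dt<\infty$ for large data by an energy method, below an explicit coupling threshold. His Theorems 4 and 5 give exponential and algebraic decay for small perturbations of a linearly stable incoherent state. They use a Volterra resolvent and one-sided pointwise Fourier bounds, which do not control the analytic norms in Theorem A.
* For the Vlasov–Poisson equation, Grenier, Nguyen and Rodnianski [10] and Nguyen [13] give elementary proofs of analytic Landau damping using generator functions. These proofs estimate the field and the distribution separately and join the two estimates by a bootstrap.

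### What is new

We obtain all of Theorem A from a single pointwise inequality.

**Theorem 1.** *Let $f_0$ be a probability density with $M=\|f_0\|_{\lambda_0,\gamma}<\infty$. Suppose that*

$$
4\mu KM\le1,\qquad\text{where } K=2^\gamma e^{\pi a}\Big(\pi+\frac1a\Big).
\tag{3}
$$

*Then, for all $t\ge0$ and $\xi=(k,\eta)$,*

$$
|\hat h(t,\xi)|\le 2M\,e^{a|k|\arctan t}\,e^{-\lambda_0\langle\xi\rangle}\langle\xi\rangle^{-\gamma}.
\tag{4}
$$

*Consequently, with $\bar\lambda=\lambda_0-\pi a/2>0$:*

**(i)** $R(t)\le 2Me^{\pi a/2}\,e^{-\lambda_0t}\langle t\rangle^{-\gamma}$.

**(ii)** $\|h(t)\|_{\lambda,\gamma}\le2M$ *whenever* $0\le\lambda\le\lambda_0-a\arctan t$.

**(iii)** *There is a probability density $h_\infty$ with $\|h_\infty\|_{\bar\lambda,\gamma}\le2M$ such that*

$$
\|h(t)-h_\infty\|_{\lambda,\gamma}\le C_\lambda e^{-(\lambda_0-\lambda)t}\quad(0\le\lambda<\bar\lambda),
\qquad
\|h(t)-h_\infty\|_{L^\infty}\le Ce^{-\lambda_0t},
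$$

*with constants independent of $t$.*

This contains Theorem A. Indeed, (i) gives $|||R|||_a\le2Me^{\pi a/2}$. Since $\beta\le\lambda_0$, (ii) gives $|||h|||_a\le4M\sqrt{\lambda_0}$. The convergence statement is (iii).

The bounds are also stronger than those of Theorem A. The decay exponent of $R$ is $\lambda_0$ instead of $\lambda_0-a\arctan t$, and the factor $\langle t\rangle\beta^{-1/2}$ has disappeared from the bound on $\|h(t)\|_{\lambda,\gamma}$.

The main contribution is the proof. It has one unknown and applies directly to the given solution. It needs no separate estimate for the order parameter, no Cauchy–Kovalevskaya norms, no approximation scheme, no compactness and no bootstrap assumption.

Several ingredients are borrowed. The Fourier formulation, the weight and the function $a\arctan t$ come from [1]. Majorants go back to Cauchy, and pointwise majorants in Fourier space are familiar for the Navier–Stokes equations [12, 3]. Absorbing a derivative with a time-dependent exponential weight is a standard device (see, for example, [5]). For the Kuramoto model, Dietert [6] uses time-dependent weights that are exponential in $k$.

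## 2. Proof of Theorem 1

### The equation in Fourier variables

Let $\zeta_t=(1,t)$. By (2),

$$
\hat h(t,\xi)=\int e^{-ik(\Theta_t-\omega t)-i\eta\omega}f_0\,d\vartheta\,d\omega .
$$

Hence $\hat h$ is continuous, $|\hat h|\le1$, and $\hat h(t,m\zeta_t)=R(t)e^{-im\varphi(t)}$ for $m=\pm1$. Differentiating in $t$ multiplies the integrand by

$$
i\mu kR\sin(\Theta_t-\varphi)=\frac{\mu k}{2}\sum_{m=\pm1}m\,\hat h(t,m\zeta_t)\,e^{im\Theta_t}.
$$

The factor $e^{im\Theta_t}$ shifts $\xi$ to $\xi-m\zeta_t$, so

$$
\partial_t\hat h(t,\xi)=\frac{\mu k}{2}\sum_{m=\pm1}m\,\hat h(t,m\zeta_t)\,\hat h(t,\xi-m\zeta_t).
\tag{5}
$$

Define

$$
w(\xi)=e^{-\lambda_0\langle\xi\rangle}\langle\xi\rangle^{-\gamma},
\qquad
Q[V](t,\xi)=\frac{|k|}{2}\sum_{m=\pm1}\int_0^tV(s,m\zeta_s)\,V(s,\xi-m\zeta_s)\,ds .
$$

Integrating (5), we find that $U=|\hat h|$ satisfies

$$
0\le U\le1,\qquad U\le Mw+\mu Q[U].
\tag{6}
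$$

Let $W(t,\xi)=2Me^{a|k|\arctan t}w(\xi)$ be the right side of (4). We must show that $U\le W$.

### Step 1. $W$ is a supersolution

We claim that

$$
W\ge Mw+\mu Q[W].
\tag{7}
$$

Write $\zeta=m\zeta_s$ and $\xi'=\xi-\zeta=(k-m,\eta-ms)$. By the triangle inequality,

$$
\langle\xi\rangle\le\langle\zeta\rangle+\langle\xi'\rangle,
\qquad
|k|\le1+|k-m|\le2\langle\xi'\rangle .
\tag{8}
$$

Using (8), convexity and $\gamma\ge3$, we get

$$
|k|\,\frac{w(\zeta)w(\xi')}{w(\xi)}
\le|k|\Big(\frac1{\langle\zeta\rangle}+\frac1{\langle\xi'\rangle}\Big)^{\gamma}
\le2^{\gamma-1}\Big(\frac{|k|}{\langle\zeta\rangle^\gamma}+\frac{|k|}{\langle\xi'\rangle^\gamma}\Big)
\le2^\gamma\Big(\frac{|k|}{1+s^2}+\frac1{1+(\eta-ms)^2}\Big).
$$

Also $e^{a(1+|k-m|)\arctan s}\le e^{\pi a}e^{a|k|\arctan s}$. Therefore

$$
Q[W](t,\xi)\le4M^2\,2^\gamma e^{\pi a}\,w(\xi)\max_{m=\pm1}\int_0^te^{a|k|\arctan s}\Big(\frac{|k|}{1+s^2}+\frac1{1+(\eta-ms)^2}\Big)ds .
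$$

The first term of the integrand is the derivative of $a^{-1}e^{a|k|\arctan s}$. The second has integral at most $\pi e^{a|k|\arctan t}$. So the whole integral is at most $(\pi+1/a)e^{a|k|\arctan t}$, which gives $Q[W]\le2KM\,W$.

By (3), $\mu Q[W]\le W/2$. Since also $Mw\le W/2$, (7) follows.

### Step 2. Comparison

Let $E=(U-W)_+$, so that $0\le E\le1$. For $x,y\in[0,1]$ and $X,Y\ge0$ we have

$$
xy-XY\le(x-X)_++(y-Y)_+ .
$$

To see this, put $x'=\min(x,X)$ and $y'=\min(y,Y)$. Then $xy-XY\le xy-x'y'=(x-x')y+x'(y-y')$, and $y,x'\le1$.

Subtracting (7) from (6) therefore gives the linear inequality

$$
E(t,\xi)\le\frac{\mu|k|}{2}\sum_{m=\pm1}\int_0^t\big(E(s,m\zeta_s)+E(s,\xi-m\zeta_s)\big)\,ds .
\tag{9}
$$

Suppose that $E$ vanishes for $t\le t_0$. By (9), this is true for $t_0=0$. Put $\tau=1/(6\mu)$ and

$$
S=\sup\big\{e^{-|k|(t-t_0)/\tau}E(t,k,\eta):\ t_0\le t\le t_0+\tau,\ (k,\eta)\in\mathbb Z\times\mathbb R\big\}\le1 .
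$$

The frequencies $m\zeta_s$ and $\xi-m\zeta_s$ have first component at most $|k|+1$ in absolute value. So for $s\in[t_0,t_0+\tau]$, each of the four values of $E$ on the right of (9) is at most $eS\,e^{|k|(s-t_0)/\tau}$. For $t\in[t_0,t_0+\tau]$ it follows that

$$
E(t,\xi)\le2e\mu S\int_{t_0}^t|k|\,e^{|k|(s-t_0)/\tau}\,ds\le\frac e3\,S\,e^{|k|(t-t_0)/\tau}.
$$

Thus $S\le(e/3)S$, and so $S=0$. Hence $E$ vanishes for $t\le t_0+\tau$, and by induction for all $t$. This proves (4).

### Step 3. Consequences

For (i), take $\xi=\zeta_t$ in (4). For (ii), use $|k|\le\langle\xi\rangle$ in (4).

For (iii), let $0\le\lambda<\bar\lambda$, and write $\zeta=m\zeta_t$ and $\xi'=\xi-\zeta$. By (8), $\langle\xi\rangle\le2\langle\zeta\rangle\langle\xi'\rangle$. So (5) and (8) give

$$
e^{\lambda\langle\xi\rangle}\langle\xi\rangle^\gamma|\partial_t\hat h(t,\xi)|
\le2^{\gamma+1}\mu\max_{m=\pm1}
\Big[e^{\lambda\langle\zeta\rangle}\langle\zeta\rangle^\gamma U(t,\zeta)\Big]
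\Big[e^{\lambda\langle\xi'\rangle}\langle\xi'\rangle^{\gamma+1}U(t,\xi')\Big].
$$

By (4), the first bracket is at most $2Me^{\pi a/2}e^{-(\lambda_0-\lambda)t}$. By (ii), the second is at most $2M\langle\xi'\rangle e^{-(\bar\lambda-\lambda)\langle\xi'\rangle}\le2M/(\bar\lambda-\lambda)$.

Integrating in time shows that $\hat h(t,\cdot)$ converges uniformly to a continuous function $H$, with

$$
e^{\lambda\langle\xi\rangle}\langle\xi\rangle^\gamma|\hat h(t,\xi)-H(\xi)|\le C_\lambda e^{-(\lambda_0-\lambda)t}.
\tag{10}
$$

By (ii), $|H(\xi)|\le2Me^{-\bar\lambda\langle\xi\rangle}\langle\xi\rangle^{-\gamma}$.

Let $h_\infty$ be the inverse Fourier transform of $H$. Since $\langle\xi\rangle^{-\gamma}$ is integrable on $\mathbb Z\times\mathbb R$, (10) with $\lambda=0$ gives $\|h(t)-h_\infty\|_{L^\infty}\le Ce^{-\lambda_0t}$. Thus $h_\infty$ is nonnegative, and it is integrable by Fatou's lemma. Fourier inversion then gives $\hat h_\infty=H$, and in particular $\int h_\infty=H(0,0)=1$. Together with (10) and the bound on $H$, this proves (iii). ∎

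## 3. Remarks

**Why one estimate is enough.** There are two obstacles in (5). The factor $k$ loses a derivative. The shift by $\zeta_t$ can use up all the time decay of the order parameter. Step 1 shows that the two never have to be faced together. The term $|k|/(1+s^2)$ loses a derivative but decays in time. The term $1/(1+(\eta-ms)^2)$ loses no derivative, and for each fixed $\eta$ its time integral is at most $\pi$.

If one takes the supremum over $\eta$ before integrating in time, the second term contributes $t$ instead of $\pi$. This is the source of the factor $\langle t\rangle$ and of the second level of regularity in [1].

**Other regularity classes.** Steps 1 and 2 use only the subadditivity of the exponent $\lambda_0\langle\xi\rangle$. They use neither $\lambda_0>0$ nor the upper bound on $a$. So they apply unchanged to

$$
w(\xi)=e^{-\lambda_0\langle\xi\rangle^\sigma}\langle\xi\rangle^{-\gamma},\qquad \lambda_0\ge0,\quad 0<\sigma\le1,\quad \gamma\ge3,
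$$

with any $a>0$. If $|\hat f_0|\le Mw$ and (3) holds, then $R(t)\le2Me^{\pi a/2}e^{-\lambda_0t^\sigma}\langle t\rangle^{-\gamma}$. This covers Gevrey data and data of finite regularity.

**The threshold.** Let $g(\omega)=\int f_0\,d\vartheta$. Separating the modes $k=0$ and $k\neq0$ gives

$$
M=\max\big(\|g/2\pi\|_{\lambda_0,\gamma},\ \|f_0-g/2\pi\|_{\lambda_0,\gamma}\big).
$$

So for data close to the incoherent state $g/2\pi$, condition (3) depends on the datum only through $g$. This recovers the conclusion of the closing remark of [1]. As in [1], we do not claim that the threshold is optimal. For small perturbations, [6] and [9] reach the linear stability threshold.
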